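\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{alg}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\err}{\mathfrak{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Optimal Rates for Reconstructing Line-Embeddings of Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $n$ vertices at independent uniform positions $U_i\in[0,1]$ and join $i$ to $j$ with probability $f(|U_i-U_j|)$, where $f$ is unknown, non-increasing, and not constant on $(0,1/2)$. We study the maximum rank error with which the order of the positions can be recovered from the graph. For a subclass of these models, Janssen and Smith obtained error $\sqrt n\log^5n$, and error $n^\epsilon$ when $f$ jumps to zero. They conjectured that the second bound can be made polylogarithmic. We give one polynomial-time algorithm, with no tuning parameters, whose error is always $O(\sqrt{n\log n})$ and is $O(\log n)$ whenever $f$ has a jump in $(0,1/2)$. More generally, under a mild regularity condition its error is $O(nh_n)$, where $h_n$ is the shift at which the squared Hellinger distance between $f$ and its translate reaches $\log n/n$. For every such $f$ we prove that no estimator does better by more than a constant factor, even if it is told $f$. The upper bounds extend to large classes of graphons that are not translation invariant.
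\end{abstract}

\maketitle

\section{Introduction}

We study how accurately a hidden linear order on the vertices of a random graph can be recovered from its edges. This is a noisy form of the \emph{seriation problem}, in which the rows and columns of a similarity matrix must be permuted so that the entries decrease away from the diagonal. Without noise, the problem is solved by a spectral algorithm \cite{ABH}.

We use the model of Janssen and Smith \cite{JS}. Let $w:[0,1]^2\to[0,1]$ be a \emph{graphon}, that is, a symmetric measurable function. A graph $G\sim w$ on $V=\{1,\dots,n\}$ is obtained by drawing independent uniform positions $U_1,\dots,U_n\in[0,1]$ and then including each edge $ij$ independently with probability $w(U_i,U_j)$. The graphon is \emph{diagonally increasing} if $w(x,z)\le\min\{w(x,y),w(y,z)\}$ for all $x<y<z$. The main examples are the \emph{uniformly embedded} graphons $w(x,y)=f(|x-y|)$ with a non-increasing \emph{link function} $f$, such as
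\begin{equation}\label{step}
f(t)=p\,\mathbf 1_{t<d}+q\,\mathbf 1_{t\ge d},\qquad 0\le q<p\le1,\quad 0<d<1/2.
\end{equation}
Our question is: \textbf{for a given graphon, what is the smallest possible error in the ranks of the vertices, and can it be attained without knowing the graphon?}

Theorem 1 of \cite{JS} gives error $\sqrt n\log^5n$ when $f$ is constant on $[d,1]$ for some $d<1/2$ and the square of $w$ admits a suitable threshold. Theorem 2 of \cite{JS} gives error $n^\epsilon$ if in addition $f$ jumps to zero. Janssen and Smith conjectured that the best errors in these two situations are $O(\sqrt n\log^Cn)$ and $O(\log^{C'}n)$, with exponents left undetermined. They also conjectured that errors far below $\sqrt n$ occur in many other cases, and asked whether a single algorithm could cover nearly all of them. Janssen, Lin and Smith \cite{JLS} recently obtained error $n^{\beta/(1+\beta)+\epsilon}$ for graphons that vanish to a known order $\beta\in(0,1)$ at the boundary of their support.

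We determine the optimal error up to a constant factor, separately for each link function in a broad class, and attain it with one algorithm. In particular, the best exponents above are $C=1/2$ and $C'=1$, and the optimal error for \eqref{step} has order $\log n$ whether or not $q=0$.

\subsection{High-Level Algorithm Description}

The algorithm maintains a list of comparisons ``$i$ is to the left of $j$'', all of which are correct with high probability.

\begin{enumerate}
\item Counts of common neighbours give a first list, which compares all pairs at distance at least $n^{-1/40}$.
\item Suppose that all pairs at distance at least $2h$ have been compared. We set aside a fresh \emph{reference set} $R$, sort it, and compute edge densities between short windows of $R$. These show where each row of $w$ changes quickly. We then compare $i$ with $j$ by a sign test on their edges to $R$, weighted towards those places. This settles all pairs at distance at least $h$.
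\item We repeat. The early rounds are easier and need smaller reference sets, so a constant fraction of the vertices is still available for the last round.
\end{enumerate}

The main point is that learning the weights is almost free. Windows of $m\approx|R|h$ vertices estimate $\arcsin\sqrt w$ to accuracy $\sqrt{\log n}/m$. Since a row is monotone on each side of the diagonal, shifting it by $h$ changes its values on $R$ by a total of $O(m)$. The signal lost by using estimated weights is the product of these two numbers, which is $O(\sqrt{\log n})$ however irregular $f$ may be. A union bound over pairs already requires signal of order $\log n$.

\subsection{Basic Notation}

Let $\sigma_{\rm true}(i)=|\{j:U_j\le U_i\}|$. This permutation can only be identified up to reversal, so we use the following loss from \cite{JS}.

\begin{defn}[Ordering Error]
The \emph{error} $\err$ of a permutation $\sigma$ is the least integer $D\ge0$ for which there is $\pi\in\{\sigma_{\rm true},\,n+1-\sigma_{\rm true}\}$ such that $\pi(j)>\pi(i)+D$ implies $\sigma(j)>\sigma(i)$.
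\end{defn}

The error lies between $\min_\pi\max_i|\sigma(i)-\pi(i)|$ and twice that number. An event holds \emph{w.h.p.} if it has probability $1-O(1/n)$, where the implied constant may depend on $w$ and on other fixed quantities. We always take $n$ large. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to constant factors. The adjacency matrix of $G$ is $A$. For an interval $J$, we write $J^u$ for its closed $u$-neighbourhood in $\mathbb R$. Finally, set
\[
w_x=w(x,\cdot),\qquad\theta=\arcsin\sqrt w,\qquad\delta_{x,h}(z)=|\theta(x+h,z)-\theta(x,z)|.
\]
Bernoulli laws with means $\sin^2\alpha$ and $\sin^2\beta$ have Hellinger affinity $\cos(\beta-\alpha)$. Thus $\delta_{x,h}^2$ is a squared Hellinger distance, up to absolute constants. The identity $\sin^2\beta-\sin^2\alpha=\sin(\beta-\alpha)\sin(\beta+\alpha)$ gives
\begin{equation}\label{angle}
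\tfrac25(\beta-\alpha)^2\le\sin^2(\beta-\alpha)\le\sin^2\beta-\sin^2\alpha\le\beta-\alpha,\qquad0\le\alpha\le\beta\le\pi/2.
\end{equation}

\subsection{Simple Assumptions}

Our first theorem needs only the following.

\begin{assumption}\label{basic}
We have $w(x,y)=f(|x-y|)$, where $f:[0,1]\to[0,1]$ is non-increasing and is not constant on $(0,1/2)$.
\end{assumption}

The number $1/2$ cannot be increased: if $f$ is constant on $(0,d)$ with $d>1/2$, then the vertices in $(1-d,d)$ are indistinguishable. Put $g=\arcsin\sqrt f$ and define
\[
\Phi(h)=\int_0^{1/2}\big(g(t)-g(t+h)\big)^2\,dt,\qquad h_n=\max\Big\{h\in[0,\tfrac12]:\Phi(h)\le\frac{\log n}n\Big\}.
\]
The function $\Phi$ is continuous and non-decreasing, and $0<\Phi(h)\le\pi^2h/4$ for $h>0$. Let $I(f)=\int_0^{1/2}g'(t)^2dt$ if $g$ is absolutely continuous on $(0,1/2)$, and let $I(f)=\infty$ otherwise. This is a Fisher information, and it is positive under Assumption \ref{basic}. For matching upper and lower bounds we add:

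\begin{assumption}[Regularity]\label{regular}
\textup{(a)} The function $g$ is Lipschitz on a neighbourhood of $1/2$. \textup{(b)} There is $\kappa>1$ such that $\Phi(\kappa h)\ge2\Phi(h)$ for all small $h$.
\end{assumption}

\begin{remark}
Part (a) is automatic in the setting of \cite[Theorems 1 and 2]{JS}. Part (b) says that the order of $h_n$ does not change when $\log n$ is multiplied by a constant in its definition. It holds whenever $\Phi$ is comparable to a power of $h$, and it can fail only through irregular behaviour of $f$ at $0$. By Lemma \ref{suff}, it holds if $f$ is Lipschitz at $0$, or has a power-law cusp at $0$, or has a jump anywhere in $(0,1/2)$.
\end{remark}

\subsection{Main Results}

Algorithm \ref{main}, stated in Section \ref{secalg}, has no input other than $G$.

\begin{thm}[Reconstruction for General Link Functions]\label{T1}
There is an absolute constant $C$ with the following properties. Let $w$ satisfy Assumption \ref{basic}, and run Algorithm \ref{main} on $G\sim w$.
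\begin{enumerate}
\item For every fixed $I$ with $0<I<I(f)$, w.h.p.\ $\err\le C\sqrt{n\log(n)/I}$.
\item If $g$ has a jump of size $\Delta$ in $(0,1/2)$, then w.h.p.\ $\err\le C\log(n)/\Delta^2$.
\end{enumerate}
\end{thm}

\begin{thm}[The Optimal Error for Each Link Function]\label{T2}
Let $w$ satisfy Assumptions \ref{basic} and \ref{regular}, and let $G\sim w$. There are $c,C>0$, depending on $f$, such that:
\begin{enumerate}
\item Algorithm \ref{main} has error $\err\le Cnh_n$ w.h.p.
\item Every estimator, even one that depends on $f$ and has unlimited running time, has error $\err\ge cnh_n$ with probability tending to $1$.
\end{enumerate}
\end{thm}

The table gives some examples, each obtained by computing the order of $\Phi$. Here $0<d<1/2$, and in the second to fifth rows $p,q>0$ and $p+q<1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
f(t)&\text{order of }\Phi(h)&\text{optimal error}\\\hline
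\text{the step function \eqref{step}}&h&\log n\\
p(1-t/d)_+^\beta,\quad0<\beta<1&h^{1+\beta}&(n^\beta\log n)^{1/(1+\beta)}\\
p(1-t/d)_+&h^2\log(1/h)&\sqrt n\\
p(1-t/d)_+^\beta,\quad\beta>1&h^2&\sqrt{n\log n}\\
q+p(1-t/d)_+^\beta,\quad0<\beta<\frac12&h^{1+2\beta}&(n^{2\beta}\log n)^{1/(1+2\beta)}\\
e^{-t}&h^2\log(1/h)&\sqrt n\\
e^{-t^2}&h^2&\sqrt{n\log n}
\end{array}
\]

\begin{corollary}[The Janssen--Smith Conjecture]
Let $w$ satisfy Assumption \ref{basic}, with $f$ constant on $[d,1]$ for some $d<1/2$. If $I(f)<\infty$, the optimal error has order $\sqrt{n\log n}$. If $I(f)=\infty$, Algorithm \ref{main} has error $o(\sqrt{n\log n})$ in probability. If $f$ has a jump in $(0,1/2)$, the optimal error has order $\log n$.
\end{corollary}

\begin{proof}
The second claim follows from Theorem \ref{T1}. In the first case $\Phi(h)\asymp h^2$, by the Cauchy--Schwarz inequality and \eqref{fisher} below. In the third case $\Phi(h)\asymp h$. Theorem \ref{T2} applies to both.
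\end{proof}

The corollary covers every graphon in \cite[Theorem 1]{JS}, including some with $I(f)<\infty$, such as $f(t)=(1/5-t)_+^2$. Its last claim covers every graphon in \cite[Theorem 2]{JS}. Graphons that are not uniformly embedded are treated in Theorems \ref{T3} and \ref{T4}.

\begin{remark}[Failure Probability]
The bounds in \cite{JS} fail with superpolynomially small probability. The same is true of Theorem \ref{T1}, with the same proof, if $\log n$ is replaced by $\log^2n$ in its statement and in Algorithm \ref{refine}.
\end{remark}

\begin{remark}[What Remains Open]
When Assumption \ref{regular} fails, Theorems \ref{T1} and \ref{T3} still apply, but we do not determine the optimal error. A link function violating (b) can carry most of its information in very narrow ridges along the diagonal. Finding such a ridge resembles finding a planted dense cycle, for which there is evidence of a computational barrier \cite{MWZ}. We do not prove a barrier in the present model.
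\end{remark}

\subsection{Running Time}

If partial sums are used to compute the window densities and test statistics, Algorithm \ref{main} takes $O(n^4\log^2n)$ arithmetic operations. The constants were chosen to keep the proofs short, and are not intended for practical use.

\subsection{Main Contributions and Related Work}

The closest papers are \cite{JS} and \cite{JLS}. We take from them the strategy of improving a coarse order repeatedly, using fresh edges in each round. Their tests count neighbours near the boundary of the support of a row, and their bounds lose a factor $n^\epsilon$. Our tests find the informative columns from the data. They apply when $w$ has no zeros, and they need no decay exponent. Theorem \ref{T4} also replaces the factor $n^\epsilon$ by $(\log n)^{1/(1+\beta)}$ for the non-uniform graphons of both papers.

Giraud, Issartel and Verzelen \cite{GIV} found the minimax error $\sqrt{n\log n}$ for bi-Lipschitz models. Issartel, Giraud and Verzelen \cite{IGV} attained it in polynomial time, on a larger class whose rows vary in a Lipschitz way in $\ell^2$. Those classes exclude jumps of fixed size. Their lower bounds concern the hardest member of a class, while Theorem \ref{T2} applies to each $f$ separately. Other work treats spectral methods \cite{RJK,NS}, specific link functions \cite{CKK}, and Frobenius loss \cite{BCV}.

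Several of our ingredients are known. The coarse step combines the distance of Zhang, Levina and Zhu \cite{ZLZ} with the idea, from \cite{IGV,BCV}, of deleting a ball from a neighbourhood graph to separate left from right. Averaging nearby rows to detect informative columns is used for ranking in isotonic matrices \cite{LM,PCV}. The role of the Hellinger distance in location problems with jumps and cusps is classical \cite{IH}. Our main contribution is to show that this benchmark can be reached, up to a constant, when neither the link function nor any of the positions is known.

\subsection{Paper Guide}

Section \ref{secalg} gives the algorithms. Section \ref{secanalysis} states the results for non-uniform graphons and proves a general error bound, from which Section \ref{secupper} derives all of the upper bounds. Section \ref{seclower} proves the lower bound. The appendix contains two elementary facts about link functions.

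\section{Algorithms for General Graphons}\label{secalg}

\subsection{Further Notation}

A relation $\prec$ on a set of vertices is \emph{sound} if $i\prec j$ implies $U_i<U_j$. It has \emph{precision} $h$ if it is sound and $U_j-U_i\ge h$ implies $i\prec j$. Our weights are built from the function
\[
\Lambda(\alpha,\beta)=\frac{\sin(\beta-\alpha)}{\sin(\beta+\alpha)}=\frac{1-\tan\alpha/\tan\beta}{1+\tan\alpha/\tan\beta},\qquad0\le\alpha<\beta\le\pi/2,
\]
with $\Lambda(\alpha,\beta)=0$ when $\alpha\ge\beta$. It takes values in $[0,1]$, and it does not decrease when the interval $[\alpha,\beta]$ is enlarged.

\subsection{The Algorithms}

All arbitrary choices are made by a fixed rule based on the vertex labels. If a required ordering or choice of signs does not exist, we stop and return the identity permutation.

\begin{alg}[Main Algorithm]\label{main}
\emph{Input:} a graph $G$ on $V$. \emph{Output:} a permutation of $V$.
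\begin{enumerate}
\item Split $V$ into parts $P_1,P_2,P_3$ whose sizes differ by at most $1$. Let $T=\lceil\log_2n\rceil$.
\item For $u=1,2,3$:
\begin{enumerate}
\item Choose disjoint $R_0,\dots,R_T\subset P_u$ with $|R_0|=\lfloor n/12\rfloor$ and $|R_t|=\lfloor n/(12t^2)\rfloor$ for $t\ge1$.
\item Set $W=V\setminus R_0$, and let $\prec$ be \textit{Coarse}$(W,R_0)$.
\item For $t=T,T-1,\dots,1$, remove $R_t$ from $W$ and replace $\prec$ by \textit{Refine}$(W,R_t,\prec)$. Call the final relation $\prec_u$.
\end{enumerate}
\item For $u=2,3$, reverse $\prec_u$ if it orders some pair oppositely to $\prec_1$. Return a permutation compatible with all three relations.
\end{enumerate}
\end{alg}

\begin{alg}[\textit{Coarse}]\label{coarse}
\emph{Input:} disjoint sets $W,R$. \emph{Output:} a relation on $W$.
\begin{enumerate}
\item Let $(\epsilon_1,\epsilon_2,\epsilon_3)=(n^{-1/4},n^{-1/9},n^{-1/19})$. For $i,j\in W$ compute
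\[
\hat d(i,j)=\max_{k\in W\setminus\{i,j\}}\frac1{|R|}\Big|\sum_{l\in R}(A_{il}-A_{jl})A_{kl}\Big|.
\]
Call $i$ and $j$ \emph{far} if $\hat d(i,j)>\epsilon_3$.
\item For $i\in W$, let $\Gamma_i$ be the graph on $\{k\in W:\hat d(i,k)>\epsilon_2\}$ in which $k,k'$ are adjacent if $\hat d(k,k')\le\epsilon_1$.
\item By propagating from one pair, find signs $s_{ij}=-s_{ji}\in\{\pm1\}$ on the far pairs with this property: for $j,k$ far from $i$, we have $s_{ij}=s_{ik}$ exactly when $j,k$ lie in the same component of $\Gamma_i$. Declare $i\prec j$ when $s_{ij}=1$.
\end{enumerate}
\end{alg}

\begin{alg}[\textit{Refine}]\label{refine}
\emph{Input:} disjoint sets $W,R$ and a relation $\prec$ on $W\cup R$. \emph{Output:} a relation on $W$.
\begin{enumerate}
\item List $R$ as $k_1,\dots,k_N$ so that $k_l\prec k_{l'}$ implies $l<l'$. The \emph{window} $B_m(l)$ is $\{k_l,\dots,k_{l+m-1}\}$. For disjoint windows set
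\[
\hat\theta_m(a,l)=\arcsin\Big(\frac1{m^2}\sum_{k\in B_m(a)}\sum_{k'\in B_m(l)}A_{kk'}\Big)^{1/2},\qquad\tau_m=\frac{3\sqrt{\log n}}m.
\]
\item For each ordered pair $(i,j)$ of distinct vertices of $W$, put $X_l=A_{jk_l}-A_{ik_l}$. Let $a$ be the least index with $k_a\not\prec i$, and skip the pair if there is none. Consider every range $b\le l\le b'$ throughout which $i\prec k_l$ and $j\prec k_l$. On this range try the weights $\lambda_l\equiv1$, and also the weights
\begin{equation}\label{weights}
\lambda_l=\Lambda\big(\hat\theta_m(a,l+s)+\tau_m,\ \hat\theta_m(a,l-s)-\tau_m\big)
\end{equation}
for all powers of two $m,s$ with $a+m\le b-s$ and $b'+s+m-1\le N$. Record $(i,j)$ if any of these choices satisfies
\begin{equation}\label{test}
\sum_{l=b}^{b'}\lambda_lX_l>5\Big(\log n\sum_{l=b}^{b'}\lambda_l^2X_l^2\Big)^{1/2}.
\end{equation}
\item Repeat steps 1 and 2 with $\prec$ reversed, now recording $(j,i)$ in place of $(i,j)$.
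\item Return the restriction of $\prec$ to $W$, together with $i\prec j$ for every recorded pair $(i,j)$.
\end{enumerate}
\end{alg}

\section{Analysis of the Algorithms}\label{secanalysis}

\subsection{Stronger Results}

We first replace uniform embedding by a condition on the level curves of $w$.

\begin{defn}[Slope Bound]
Let $K\ge1$ be an integer. A graphon $w$ has \emph{slope bound $K$} if
\[
w(x+u,z+v)\ge w(x,z)\qquad\text{whenever }v\le\min\{u/K,Ku\}
\]
and both points lie in $\{(x,z):0\le x<z\le1\}$.
\end{defn}

Such a graphon is diagonally increasing, as one sees by taking $u=0$ or $v=0$. Every graphon in Assumption \ref{basic} has slope bound $1$. A slope bound also holds for $f(|F(x)-F(y)|)$ when $F$ is increasing and bi-Lipschitz, and for any graphon such that $\partial_xw$ and $-\partial_zw$ lie between two positive constants on $\{x<z\}$. For $\eta>0$ define
\[
Z_\eta(x,h)=\{z\in[\eta,1-\eta]:\dist(z,[x,x+h])\ge\eta\},\qquad H_\eta^2(x,h)=\int_{Z_\eta(x,h)}\delta_{x,h}^2.
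\]

\begin{thm}[Graphons with a Slope Bound]\label{T3}
Let $w$ have slope bound $K$, and suppose that $\|w_x-w_y\|_1\ge c_0|x-y|$ for some $c_0>0$ and all $x,y$. Fix $\eta>0$. If $r=r(n)\in(0,1)$ satisfies
\[
\inf_{0\le x\le1-r}H_\eta^2(x,r)\ge\frac{\log n}n,
\]
then Algorithm \ref{main} has error $\err\le Cnr$ w.h.p., where $C$ depends only on $K$.
\end{thm}

No slope bound is needed when the information is concentrated at a boundary.

\begin{assumption}[Boundary of Order $\beta$]\label{boundary}
The graphon $w$ is diagonally increasing, $0\le\beta<1$, and there is $\eta\in(0,1)$ with the following property. For all $0<h\le\eta$ and $x\in[0,1-h]$ there is a closed interval $J\subset[0,1]$ of length $\eta h$, with $\dist(x,J)\ge\eta$, such that $|w_{x+h}-w_x|\ge\eta h^\beta$ on $J$, and $w(x',z)\le h^\beta/\eta$ whenever $|x'-x|\le2h$ and $z\in J^{2h}$.
\end{assumption}

This holds with $\beta=0$ for the graphons with sharp boundaries in \cite{JS} that are positive on a strip around the diagonal, as their analysis also requires. One takes $J$ inside the symmetric difference of the supports of $w_x$ and $w_{x+h}$. It also follows from the Decay Rate assumption of \cite{JLS}, with $\beta$ equal to the decay rate. For $x\le1/2$ one takes $J\subset[e-h,e-h/2]$, where $e$ is the right endpoint of the support of $w_{x+h}$. The case $x>1/2$ is symmetric.

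\begin{thm}[Graphons with Boundaries]\label{T4}
Let $w$ satisfy Assumption \ref{boundary}. Suppose that some algorithm $\mathfrak F$ has error at most $n^{1-\nu}$ on $G\sim w$ with probability $1-O(n^{-2})$, where $\nu\in(0,1)$ is fixed. Use $\mathfrak F$ in place of \textit{Coarse}, as described in Section \ref{secT4}. Then Algorithm \ref{main} has error $O\big((n^\beta\log n)^{1/(1+\beta)}\big)$ w.h.p.
\end{thm}

All four upper bounds come from one proposition. Its hypothesis is a lower bound on the squared signal-to-noise ratio of one of the tests \eqref{test}. Put $M=1000K$.

\begin{defn}[Signal]\label{signal}
Let $0\le x\le1-h$. The pair $(x,h)$ has \emph{signal at least $S$} if there is a closed interval $J\subset[0,1]$ for which one of the following holds.
\begin{enumerate}
\item[(S1)] The graphon has slope bound $K$, we have $J^{Mh}\subset[0,1]\setminus[x,x+h]$, and
\[
\Big(\int_J\delta_{x,h}^2\Big)^2\ge S\int_{J^{Mh}}\delta_{x,h}^2>0.
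\]
\item[(S2)] We have $\dist(J,[x,x+h])\ge5h$ and
\[
\Big(\int_J|w_{x+h}-w_x|\Big)^2\ge S\,(|J|+h)\,\bar w>0,
\]
where $\bar w$ is the supremum of $w$ on $([x-h,x+2h]\times J^{2h})\cap[0,1]^2$.
\end{enumerate}
\end{defn}

If $w$ has no slope bound, only (S2) is available, and we set $K=1$ in the constants below.

\begin{prop}\label{master}
Let $w$ be diagonally increasing, and fix $\gamma\in(0,1]$ and $\nu>0$. Suppose that the coarse step reads only edges with an endpoint in $R_0$, and that w.h.p.\ its output or the reverse of its output has precision $n^{-\nu}$. Let $r=r(n)\ge\log(n)/n$. If $(x,h)$ has signal at least $(h/r)^\gamma\log(n)/n$ for all $r\le h\le n^{-\nu}$ and all $x\in[0,1-h]$, then Algorithm \ref{main} has error $\err\le Cnr$ w.h.p., where $C$ depends only on $K$ and $\gamma$.
\end{prop}

We will use the following symmetry. The \emph{reflected model}, with graphon $w(1-x,1-y)$ and positions $1-U_i$, generates the same graph. It has the same slope bound, and a signal bound for $(x,h)$ becomes the same bound for $(1-x-h,h)$.

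\subsection{Analysis of Algorithm \ref{coarse}}

\begin{lemma}\label{coarselemma}
If $\|w_x-w_y\|_1\asymp|x-y|$, then w.h.p.\ the output of \textit{Coarse}$(V\setminus R_0,R_0)$, or its reverse, has precision $n^{-1/40}$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, w.h.p.\ the average $|R_0|^{-1}\sum_{l\in R_0}A_{il}A_{kl}$ is within $n^{-1/3}$ of $\langle w_{U_i},w_{U_k}\rangle$ for all distinct $i,k\in W$. Also, w.h.p.\ every subinterval of $[0,1]$ of length $n^{-1/3}$ contains at least three positions from $W$. Assume both events.

Write $x=U_i$ and $y=U_j$. Then $\hat d(i,j)\le\|w_x-w_y\|_1+2n^{-1/3}$. Taking $k$ within $n^{-1/3}$ of $x$, and then of $y$, gives
\[
\|w_x-w_y\|_1^2\le\langle w_x-w_y,w_x\rangle-\langle w_x-w_y,w_y\rangle\le2\hat d(i,j)+Cn^{-1/3}.
\]
Hence there are constants $c_1,C_1$ such that, for all $\epsilon\ge n^{-1/4}$,
\[
|U_i-U_j|\le c_1\epsilon\ \Longrightarrow\ \hat d(i,j)\le\epsilon\ \Longrightarrow\ |U_i-U_j|\le C_1\sqrt\epsilon.
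\]
Since $C_1\sqrt{\epsilon_1}<c_1\epsilon_2$, no edge of $\Gamma_i$ joins opposite sides of $U_i$. Suppose that $j,k$ are far from $i$ and on the same side of $U_i$. Since $C_1\sqrt{\epsilon_2}<c_1\epsilon_3$, all vertices of $W$ between them belong to $\Gamma_i$. Consecutive ones are adjacent, since $n^{-1/3}<c_1\epsilon_1$. So $j,k$ lie in the same component.

The signs $s^*_{ij}=\operatorname{sign}(U_j-U_i)$ therefore solve step 3. For any solution $s$, the product $s_{ij}s^*_{ij}$ is symmetric in $i,j$ and takes the same value on far pairs that share a vertex. Any two vertices have a common far vertex, so $s=\pm s^*$. Finally, $C_1\sqrt{\epsilon_3}<n^{-1/40}$, so all pairs at distance at least $n^{-1/40}$ are far.
\end{proof}

\subsection{Analysis of Algorithm \ref{refine}}

Fix one call of \textit{Refine} in Algorithm \ref{main}, and let $w$ be diagonally increasing. The sets $W,R$ are deterministic. Every earlier step for the same $u$ reads only edges with an endpoint outside $W\cup R$. Consequently, \emph{given the positions and the input relation, the edges inside $W\cup R$ are independent, with their original probabilities}.

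We first check that the tests make no false comparisons, however poor the weights may be.

\begin{lemma}\label{sound}
The probability that the input is sound and the output is not sound is $O(n^{-2})$.
\end{lemma}

\begin{proof}
Condition on the positions, on a sound input, and on the edges inside $R$. This fixes all ranges and weights. Consider a test in step 2 for a pair with $U_j<U_i$. Every $k_l$ in its range lies to the right of both vertices, so $w(U_j,U_{k_l})\le w(U_i,U_{k_l})$ and $\P[X_l=1]\le\P[X_l=-1]$. Given the values $|X_l|$, the $X_l$ are thus independent with non-positive means. By Hoeffding's inequality, \eqref{test} has probability at most $n^{-25/2}$. There are $O(n^4\log^2n)$ tests, and step 3 is symmetric.
\end{proof}

The next lemma explains the form of \eqref{weights}. The loss due to estimation is linear in $\delta$, which will let us sum it using monotonicity.

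\begin{lemma}\label{weightlemma}
Let $0\le\theta^-\le\alpha\le\beta\le\theta^+\le\pi/2$. Suppose that $|\hat\theta^\pm-\theta^\pm|\le\tau$, and put $\lambda=\Lambda(\hat\theta^-+\tau,\hat\theta^+-\tau)$. Let $X=Y'-Y$, where $Y,Y'$ are independent Bernoulli variables with means $\sin^2\alpha,\sin^2\beta$. Then, for $0\le\delta\le\beta-\alpha$,
\[
\lambda\,\E X\ge\max\big\{0,\tfrac25(\delta^2-8\tau\delta)\big\},\qquad\lambda^2\,\E X^2\le2(\theta^+-\theta^-)^2.
\]
\end{lemma}

\begin{proof}
Clearly $\lambda\,\E X\ge0$, so for the first bound we may assume $\delta>4\tau$. The interval $[\alpha',\beta']=[\alpha+2\tau,\beta-2\tau]$ is contained in $[\hat\theta^-+\tau,\hat\theta^+-\tau]$. Therefore
\[
\lambda\,\E X\ge\Lambda(\alpha',\beta')(\sin^2\beta'-\sin^2\alpha')=\sin^2(\beta'-\alpha')\ge\tfrac25(\delta-4\tau)^2.
\]
For the second bound, note that $\lambda\le\Lambda(\theta^-,\theta^+)$ and
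\[
\E X^2=\sin^2\alpha\cos^2\beta+\sin^2\beta\cos^2\alpha\le2\sin^2\theta^+\cos^2\theta^-\le2\sin^2(\theta^++\theta^-).\qedhere
\]
\end{proof}

\begin{lemma}[Halving the Precision]\label{halve}
There is $C_0\ge1$, depending only on $K$, with the following property. Let $N=|R|$ and $h\in(0,1)$. Suppose that $Nh\ge C_0\log n$, and that $(x,h)$ has signal at least $C_0\log(n)/N$ for all $x\in[0,1-h]$. Then the probability that the input has precision $2h$ and the output does not have precision $h$ is $O(n^{-2})$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $K$, and not on $C_0$. Fix $i,j\in W$, and condition on values of $U_i,U_j$ with $h\le U_j-U_i<2h$. By Lemma \ref{sound} and a union bound, it suffices to show that the following has probability $O(n^{-4})$: the input has precision $2h$, but $(i,j)$ is not recorded.

Put $x=U_i$, and take $J$ from Definition \ref{signal}. If $J$ lies to the left of $x$, pass to the reflected model and exchange $i$ with $j$. This turns step 3 of the algorithm into steps 1 and 2. In either case we may assume that
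\[
U_i\le x<x+h\le U_j<U_i+2h,\qquad J\text{ lies to the right of }x+h.
\]
Write $\delta=\delta_{x,h}$. In case (S1) put $E=N\int_J\delta^2$ and $E^+=N\int_{J^{Mh}}\delta^2$. In case (S2) put $E=N\int_J|w_{x+h}-w_x|$ and $E^+=N(|J|+h)\bar w$. In both cases $E\le E^+$, so the hypothesis gives
\begin{equation}\label{EE}
E^2\ge C_0E^+\log n,\qquad E^+\ge E\ge C_0\log n.
\end{equation}

\smallskip\noindent\textbf{Step 1: Typical positions.}
The positions in $R$ are still independent and uniform. For large $C_0$, the following hold with probability $1-O(n^{-4})$.
\begin{enumerate}
\item[(P1)] Every interval of length $u\ge h$ contains at most $2Nu$ positions from $R$. It contains at least $Nu/2$ if it lies in $[0,1]$.
\item[(P2)] We have $|\sum_{k\in R}\phi(U_k)-N\int\phi|\le\frac12N\int\phi+C\log n$ for each of the at most three functions $\phi:[0,1]\to[0,3]$ used below. These depend only on $w,x,h,J$.
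\end{enumerate}
For (P1), apply Chernoff's bound to a partition of $[0,1]$ into equal cells of length between $h/20$ and $h/10$. Property (P2) is Bernstein's inequality. We work on the event that (P1) and (P2) hold and the input has precision $2h$.

\smallskip\noindent\textbf{Step 2: The sorted list.}
Write $z_l=U_{k_l}$, and let $l<l'$. Then $z_{l'}>z_l-2h$. So all vertices listed from $l$ to $l'$ lie in $[z_l-2h,z_{l'}+2h]$, and all vertices of $R$ in $[z_l+2h,z_{l'}-2h]$ are listed between $l$ and $l'$. By (P1),
\begin{equation}\label{list}
\frac{l'-l}{2N}-4h\le z_{l'}-z_l\le\frac{2(l'-l)}N+5h.
\end{equation}
Some vertex of $R$ lies in $[U_i,U_i+h]$, and it does not precede $i$ in $\prec$. Hence the index $a$ exists and $z_a<U_i+3h$. Since $k_a\not\prec i$, we also have $z_a>U_i-2h$. Thus $|z_a-x|\le3h$.

By (P2) and \eqref{EE}, the interval $J$ contains a position from $R$ when $C_0$ is large. Let $b$ and $b'$ be the first and last indices with $z_l\in J$. For $b\le l\le b'$ we have $z_l\in J^{2h}$, so $z_l\ge x+4h\ge U_j+2h$. The algorithm therefore considers this range.

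For weights $\lambda_l$ on this range, define
\[
\mu=\sum_{l=b}^{b'}\lambda_l\,\E X_l,\qquad v=\sum_{l=b}^{b'}\lambda_l^2\,\E X_l^2.
\]
The expectations are conditional on the positions, the input, and the edges inside $R$. We show that, outside an event of probability $O(n^{-4})$, one of the weight vectors tried satisfies
\begin{equation}\label{muv}
\mu\ge E/5-C\log n,\qquad v\le CE^+.
\end{equation}

\smallskip\noindent\textbf{Step 3: Case (S2).}
Take $\lambda_l\equiv1$. Since $w$ is diagonally increasing, $\E X_l\ge w(x+h,z_l)-w(x,z_l)\ge0$, and (P2) gives the bound on $\mu$. Each $\E X_l^2$ is at most $2\bar w$, and by (P1) there are at most $2N(|J|+4h)$ terms. This gives the bound on $v$.

\smallskip\noindent\textbf{Step 4: The windows in case (S1).}
Choose powers of two with
\[
Nh\le m<2Nh,\qquad100KNh\le s<200KNh.
\]
The intervals $[z_a+2h,z_b-2h]$ and $[z_{b'}+2h,1]$ have length at least $(M-6)h$. By (P1), each contains more than $s+m$ positions from $R$, so this choice of $m,s$ is tried. By \eqref{list}, the positions in any window $B_m(l)$ are within $9h$ of $z_l$. In particular, those in $B_m(a)$ are within $12h$ of $x$. Also, for $b\le l\le b'$, both $z_{l+s}-z_l$ and $z_l-z_{l-s}$ lie in $[42Kh,405Kh]$.

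Let $\varphi=\theta(x,\cdot)$, which is non-increasing on $(x,1]$. Put $\rho=21Kh$ and $L=500K$. Every second coordinate used below lies in $J^{503Kh}\subset(x+12h,1]$, so the slope bound applies. It gives
\begin{equation}\label{cone}
\varphi(z+\rho)\le\theta(x',z')\le\varphi(z-\rho)\qquad\text{if }|x'-x|\le12h,\ |z'-z|\le9h,
\end{equation}
and also
\begin{equation}\label{cone2}
\varphi(z-h/K)-\varphi(z)\le\delta(z)\le\varphi(z-Kh)-\varphi(z).
\end{equation}
Define $\theta_l^-,\theta_l^+\in[0,\pi/2]$ so that $\sin^2\theta_l^-$ is the average edge probability between $B_m(a)$ and $B_m(l+s)$, and $\sin^2\theta_l^+$ is the average between $B_m(a)$ and $B_m(l-s)$. Apply \eqref{cone} with $z=z_{l+s}$, $z=z_l$ and $z=z_{l-s}$. For $b\le l\le b'$ we obtain
\begin{equation}\label{chain}
\varphi(z_l+Lh)\le\theta_l^-\le\theta(U_i,z_l)\le\theta(U_j,z_l)\le\theta_l^+\le\varphi(z_l-Lh).
\end{equation}
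The two middle terms differ by at least $\delta(z_l)$.

Given the positions and the input, each window density is an average of $m^2$ independent Bernoulli variables. By \cite[Theorem 1]{Hoe}, such an average with mean $p$ deviates as far as a given $q$ with probability at most $\exp(-m^2\,\mathrm{KL}(q\|p))$. If $\arcsin\sqrt p$ and $\arcsin\sqrt q$ differ by $\tau$, Jensen's inequality gives $\mathrm{KL}(q\|p)\ge-2\log\cos\tau\ge\tau^2$. So, outside an event of probability $O(n^{-8})$,
\[
|\hat\theta_m(a,l+s)-\theta_l^-|\le\tau_m,\qquad|\hat\theta_m(a,l-s)-\theta_l^+|\le\tau_m\qquad(b\le l\le b').
\]
Lemma \ref{weightlemma} now applies to each weight in \eqref{weights}.

\smallskip\noindent\textbf{Step 5: Signal and noise in case (S1).}
By \eqref{cone2}, $\int_J\delta\le\pi Kh/2$. Hence (P2) gives $\sum_{z_l\in J}\delta(z_l)\le CNh\le Cm$. Using Lemma \ref{weightlemma} and then (P2) again,
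\[
\mu\ge\frac25\sum_{z_l\in J}\delta(z_l)^2-C\tau_mm\ge\frac E5-C\log n.
\]
For the noise, put $\Omega(z)=\varphi(z-Lh)-\varphi(z+Lh)$. Telescoping in steps of length $h/K$ and using \eqref{cone2}, we get
\[
\Omega(z)\le\sum_{p=1}^{2LK}\delta(z-Lh+ph/K),\qquad z\in J^{2h}.
\]
By the Cauchy--Schwarz inequality, $N\int_{J^{2h}}\Omega^2\le(2LK)^2E^+$. Lemma \ref{weightlemma}, \eqref{chain}, (P2) and \eqref{EE} then give
\[
v\le2\sum_{z_l\in J^{2h}}\Omega(z_l)^2\le CE^+.
\]
This proves \eqref{muv}.

\smallskip\noindent\textbf{Step 6: The test succeeds.}
The variables $\lambda_lX_l$ are conditionally independent and bounded by $1$ in absolute value. By Bernstein's inequality, \eqref{muv} and $E^+\ge\log n$, with probability $1-O(n^{-4})$ we have
\[
\sum_l\lambda_lX_l\ge E/5-C\sqrt{E^+\log n},\qquad\sum_l\lambda_l^2X_l^2\le CE^+.
\]
By \eqref{EE}, $E\ge\sqrt{C_0E^+\log n}$. So \eqref{test} holds if $C_0$ is large enough, and $(i,j)$ is recorded.
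\end{proof}

\subsection{Analysis of Algorithm \ref{main}}

\begin{proof}[Proof of Proposition \ref{master}]
Choose $B\ge1$, depending only on $K$ and $\gamma$, so that $(B2^t)^\gamma\ge24C_0t^2$ for all $t\ge1$. Put $r_t=B2^tr$. Fix $u$, and consider the event that the coarse relation has precision $n^{-\nu}$. The event that its reverse has this precision is handled by the same argument in the reflected model.

We claim that the relation has precision $r_t$ after $R_t$ is used. By Lemma \ref{sound} it stays sound, and comparisons between the remaining vertices are never discarded. This proves the claim when $r_t\ge n^{-\nu}$, which includes $t=T$. For the other values of $t$, we may assume by downward induction that the input has precision $r_{t+1}=2r_t$. Since $|R_t|\ge n/(24t^2)$, we have
\[
|R_t|\,r_t\ge C_0\log n,\qquad\Big(\frac{r_t}r\Big)^\gamma\frac{\log n}n\ge\frac{C_0\log n}{|R_t|}.
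\]
Lemma \ref{halve} completes the induction. The total failure probability over all rounds is $O(Tn^{-2})$.

Thus w.h.p.\ each $\prec_u$, up to reversal, has precision $\min\{r_1,n^{-\nu}\}$ on a set containing $V\setminus P_u$. W.h.p.\ each part contains two vertices at distance at least $1/2$. Any two of the relations then compare a common pair, so step 3 aligns them. Every pair of vertices avoids some $P_u$. Hence, up to one global reversal, the output orders every pair at distance at least $r_1$ correctly. Since $nr_1\ge\log n$, Chernoff's bound shows that w.h.p.\ every interval of length $r_1$ contains at most $Cnr_1$ positions. So $\err\le Cnr$.
\end{proof}

\section{Proofs of the Upper Bounds}\label{secupper}

\subsection{Proof of Theorem \ref{T3}}

Let $y=x+h$. For $z>x+Kh$, the slope bound gives
\[
0\le w(y,z)-w(x,z)\le w(x,z-Kh)-w(x,z),
\]
and the right side has integral at most $Kh$. The range $z<y-Kh$ is symmetric, and the remaining $z$ have measure at most $2Kh$. Thus
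\begin{equation}\label{lip}
\|w_x-w_y\|_1\le4K|x-y|,
\end{equation}
and Lemma \ref{coarselemma} applies. By \eqref{angle} and \eqref{lip} we also have $\log(n)/n\le H_\eta^2(x,r)\le10Kr$.

Let $r\le h\le n^{-1/40}$ and $k=\lfloor h/r\rfloor$. Outside $[x,x+h]$, monotonicity gives $\delta_{x,h}\ge\sum_{j=0}^{k-1}\delta_{x+jr,r}$. Each set $Z_\eta(x+jr,r)$ is contained in $Z_{\eta/2}(x,h)$, so
\[
H_{\eta/2}^2(x,h)\ge\sum_{j=0}^{k-1}H_\eta^2(x+jr,r)\ge\frac h{2r}\cdot\frac{\log n}n.
\]
The set $Z_{\eta/2}(x,h)$ consists of at most two intervals. Let $J_0$ be one that carries at least half of this integral, and put $J_q=J_0^{qMh}$ and $e_q=\int_{J_q}\delta_{x,h}^2$. For $q\le2\log_2n+1$, the interval $J_q$ lies in $[0,1]\setminus[x,x+h]$, and $1/n\le e_q\le3$. Hence $e_{q+1}\le2e_q$ for some $q\le2\log_2n$. Taking $J=J_q$ in (S1) shows that $(x,h)$ has signal at least
\[
\frac{e_q}2\ge\frac h{8r}\cdot\frac{\log n}n.
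\]
Apply Proposition \ref{master} with $\gamma=1$ and with $10Kr$ in place of $r$. \qed

\subsection{Proof of Theorem \ref{T1}}

The graphon has slope bound $1$, and Lemma \ref{sep} gives the separation required in Theorem \ref{T3}. Write
\[
\Phi_{a,b}(h)=\int_a^b\big(g(t)-g(t+h)\big)^2dt,
\]
and define $I_{a,b}$ in the same way as $I(f)$, with $(a,b)$ in place of $(0,1/2)$. Then
\begin{equation}\label{fisher}
\liminf_{h\to0}h^{-2}\Phi_{a,b}(h)\ge I_{a,b}.
\end{equation}
Indeed, if the left side is finite, a sequence of difference quotients attaining it has a weak limit point in $L^2(a,b)$. This limit is the distributional derivative of $g$, and the norm is weakly lower semicontinuous.

By reflection we may assume $x+h/2\le1/2$. Since $\delta_{x,h}(x+h+t)=g(t)-g(t+h)$, we have
\[
H_\eta^2(x,h)\ge\Phi_{2\eta,\,1/2-2\eta}(h)\qquad\text{for }h\le\eta.
\]
As $\eta\downarrow0$, the numbers $I_{2\eta,1/2-2\eta}$ increase to $I(f)$. So for a suitable $\eta$, the right side is at least $Ih^2$ for all small $h$, and Theorem \ref{T3} applies with $r=\sqrt{\log(n)/(In)}$. If $g$ has a jump of size $\Delta$, choose $\eta$ so that the jump lies in $(2\eta,1/2-2\eta)$. The right side is then at least $\Delta^2h$ for small $h$, and we take $r=\log(n)/(\Delta^2n)$. \qed

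\subsection{Proof of Theorem \ref{T2}, Part (1)}

Here we must also use the columns close to the diagonal. Constants may depend on $f$, and all shifts are taken small. Choose $\eta>0$ so that $g$ is Lipschitz on $[1/2-3\eta,1/2+3\eta]$ and is not constant on $(0,1/2-3\eta)$. By \eqref{fisher}, $\Phi_{0,1/2-3\eta}(h)\ge ch^2$, while $\Phi_{1/2-3\eta,1/2+2\eta}(h)\le Ch^2$. Therefore
\begin{equation}\label{ends}
\Phi_{0,1/2-3\eta}(h)\asymp\Phi(h)\asymp\Phi_{0,1/2+2\eta}(h).
\end{equation}
For a positive integer $p$, telescoping and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
\Phi_{a,b}(ph)\le p^2\,\Phi_{a,b+ph}(h).
\end{equation}
In particular $\Phi(2h)\le C\Phi(h)$. Iterating Assumption \ref{regular}(b) gives $\gamma\in(0,1)$ and $h_0>0$ such that
\begin{equation}\label{growth}
\Phi(u)\le C(u/u')^\gamma\,\Phi(u'),\qquad0<u\le u'\le h_0.
\end{equation}

\begin{lemma}\label{diag}
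For all small $h$ we have $\Phi_{2Mh,\,1/2-2\eta}(h)\ge c\,\Phi(h)$.
\end{lemma}

\begin{proof}
Put $u=2Mh$ and $u'=2^qu$, where the integer $q$ is chosen below. For $0\le t\le u$,
\[
0\le g(t)-g(t+u')\le\big(g(t)-g(t+u)\big)+\sum_{j=0}^q\big(g(2^ju)-g(2^{j+1}u)\big).
\]
Restricting the integral that defines $\Phi(2s)$ to $[0,s]$ shows that $s(g(s)-g(2s))^2\le\Phi(2s)$. By Minkowski's inequality and \eqref{growth},
\[
\Phi_{0,u}(u')^{1/2}\le\Phi(u)^{1/2}+\sum_{j=0}^q2^{-j/2}\Phi(2^{j+1}u)^{1/2}\le C2^{-q\gamma/2}\Phi(u')^{1/2}.
\]
The constant does not depend on $q$, because $\sum_j2^{-j(1-\gamma)/2}<\infty$. By \eqref{ends}, we can therefore fix $q$ so that $\Phi_{0,u}(u')\le\frac12\Phi_{0,1/2-3\eta}(u')$ for all small $h$. Then
\[
\Phi_{u,1/2-3\eta}(u')\ge c\,\Phi(u')\ge c\,\Phi(h).
\]
Now apply \eqref{CS} with $p=2^{q+1}M$.
\end{proof}

Let $h_n\le h\le n^{-1/40}$ and $y=x+h$. By reflection we may assume $x+h/2\le1/2$. Take $J=[y+2Mh,\,y+1/2-2\eta]$. Then $J^{Mh}\subset(y,\min\{1,y+1/2\}]$, so $\int_{J^{Mh}}\delta_{x,h}^2\le\Phi(h)$. By Lemma \ref{diag}, $\int_J\delta_{x,h}^2\ge c\,\Phi(h)$. Since $\Phi(h_n)=\log(n)/n$, (S1) and \eqref{growth} show that $(x,h)$ has signal at least
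\[
c\,\Phi(h)\ge c\Big(\frac h{h_n}\Big)^\gamma\frac{\log n}n.
\]
Lemma \ref{coarselemma} applies by Lemma \ref{sep} and \eqref{lip}. Since $h_n\ge c\log(n)/n$, we may use Proposition \ref{master} with $r$ equal to a large constant multiple of $h_n$. \qed

\subsection{Proof of Theorem \ref{T4}}\label{secT4}

We replace \textit{Coarse} as follows. Run $\mathfrak F$ on the subgraph induced by $R_0$, and let $k,k'$ be the first and last vertices of its output. For each $i\in W$, run $\mathfrak F$ on the subgraph induced by $R_0\cup\{i\}$, reverse the output if necessary so that $k$ precedes $k'$, and let $\pi(i)$ be the rank of $i$. Declare $i\prec j$ if $\pi(j)-\pi(i)>2n^{1-\nu}$. This reads only edges with an endpoint in $R_0$.

W.h.p.\ all of these runs have error at most $n^{1-\nu}$. The vertices $k,k'$ are then near opposite ends, so all runs receive the same orientation. Up to one global reflection, each $\pi(i)$ is within $n^{1-\nu}$ of the true rank of $i$ in $R_0\cup\{i\}$. Hence $\prec$ is sound. It has precision $n^{-\nu/2}$, since w.h.p.\ every subinterval of $[0,1]$ of that length contains more than $4n^{1-\nu}$ positions from $R_0$.

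For small $h$, Assumption \ref{boundary} and (S2) show that every $(x,h)$ has signal at least $\eta^5h^{1+\beta}/2$. Apply Proposition \ref{master} with $\gamma=1$ and $r=\big(2\eta^{-5}\log(n)/n\big)^{1/(1+\beta)}$. \qed

\section{Lower Bounds on the Ordering Error}\label{seclower}

The idea is to reveal almost all of the positions, leaving many vertices with two possible positions each. An accurate ordering would have to resolve all of these choices correctly.

\begin{prop}\label{lower}
For each $\epsilon\in(0,1)$ there is $c_\epsilon>0$ with the following property. Let $w$ be a graphon and let $J\subset[0,1]$ be a fixed interval of positive length. Let $h=h(n)$ satisfy $h\to0$ and $nh\to\infty$. Suppose that, whenever $x,x+h\in J$,
\[
\sup_z\delta_{x,h}(z)\le\frac\pi2-\epsilon,\qquad\int_0^1\delta_{x,h}^2\le\frac{c_\epsilon\log n}n.
\]
Then every estimator has error $\err\ge nh/5$ with probability tending to $1$.
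\end{prop}

\begin{proof}
Choose $C_\epsilon$ so that $\cos t\ge e^{-C_\epsilon t^2}$ on $[0,\pi/2-\epsilon]$, and put $c_\epsilon=1/(40C_\epsilon)$. Cut $J$ into intervals of length $2h$ and a shorter remainder. Let $\iota:[0,1]\to[0,1]$ exchange the two halves of each of these intervals by translation, and fix all other points. Put $S=\{1,\dots,\lfloor n^{1/5}\rfloor\}$. For $i\in S$ let $x_i=\min\{U_i,\iota(U_i)\}$, and call $i$ \emph{movable} if $\iota(U_i)\ne U_i$. Let $\mathcal F$ be generated by $(x_i)_{i\in S}$ and $(U_k)_{k\notin S}$. Given $\mathcal F$, the movable vertices have positions $U_i=x_i+h\xi_i$, where the $\xi_i$ are independent fair bits.

Form $G'$ from $G$ by using the probabilities $w(x_i,x_j)$ for the edges inside $S$. Each $x_i$ has density at most $2$. By \eqref{angle} and the Cauchy--Schwarz inequality,
\[
\E|w(U_i,U_j)-w(x_i,x_j)|\le3\sqrt{c_\epsilon\log(n)/n}\qquad(i\ne j\in S).
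\]
So under the natural coupling, $\P[G'\ne G]=O(n^{2/5}\sqrt{\log(n)/n})=o(1)$. We may therefore work with $G'$.

Call a movable vertex $i$ \emph{good} if at least $nh/2$ vertices outside $S$ lie in $(x_i,x_i+h)$, and
\[
\sum_{k\notin S}\delta_{x_i,h}(U_k)^2\le2c_\epsilon\log n.
\]
This property is $\mathcal F$-measurable. By Chebyshev's inequality, a movable vertex fails to be good with probability $o(1)$. By Markov's inequality and the law of large numbers, there are at least $|J||S|/2$ good vertices with probability tending to $1$.

Given $\mathcal F$, the pairs $(\xi_i,(A_{ik})_{k\notin S})$ are independent of each other and of all other edges of $G'$. For a good vertex $i$, the two possible laws of $(A_{ik})_{k\notin S}$ have affinity
\[
\prod_{k\notin S}\cos\delta_{x_i,h}(U_k)\ge n^{-1/20}.
\]
Le Cam's inequality $\sum\min(P,Q)\ge\frac12(\sum\sqrt{PQ})^2$ shows that every guess of $\xi_i$ is wrong with probability at least $n^{-1/10}/4$. By independence, the probability of guessing the bits of all good vertices from $G'$ and $\mathcal F$ is at most
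\[
(1-n^{-1/10}/4)^{|J||S|/2}+o(1)=o(1).
\]

On the other hand, a permutation with error less than $nh/5$, together with $\mathcal F$, determines all of these bits. Its orientation can be read from the leftmost and rightmost vertices outside $S$. For a good vertex $i$, let $k$ be a median of the vertices outside $S$ that lie in $(x_i,x_i+h)$. The true ranks of $i$ and $k$ differ by at least $nh/4$. So the permutation orders them correctly, and this reveals $\xi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, Part (2)]
Suppose first that $0<f<1$ on a set of positive measure. Then $\epsilon\le g\le\pi/2-\epsilon$ on some interval, for some $\epsilon>0$. By monotonicity, $\delta_{x,h}\le\pi/2-\epsilon$ whenever $h$ is less than the length of this interval. Take $J=[1/2-\eta,1/2+\eta]$, with $\eta$ as in \eqref{ends}. For $x,x+h\in J$,
\[
\int_0^1\delta_{x,h}^2\le2\Phi_{0,1/2+\eta}(h)+2\int_0^{h/2}\big(g(t)-g(h-t)\big)^2dt\le C\Phi(h).
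\]
By \eqref{growth}, this is at most $c_\epsilon\log(n)/n$ when $h$ is a sufficiently small constant multiple of $h_n$. Proposition \ref{lower} applies.

Otherwise $f=\mathbf 1_{[0,d]}$ almost everywhere, for some $0<d<1/2$, and $nh_n\asymp\log n$. Colour the positions in $[0,d)$ red. Colour those in $[d,2d)$ blue and translate them by $-d$. Read from left to right, the colours are independent fair coins, and w.h.p.\ there are at least $dn$ of them. Put $k=\lfloor\frac16\log_2n\rfloor$. With probability tending to $1$, there is a run of $3k$ consecutive red points. The corresponding vertices have identical closed neighbourhoods.

Condition on the unlabelled set of positions and on the labels of all points outside the first such run. This determines $G$, while the labels within the run are in uniformly random order. A permutation with error at most $k$ must put the first $k$ vertices of the run all before, or all after, the last $k$. This has conditional probability $2/\binom{2k}k=o(1)$.
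\end{proof}

\appendix

\section{Checking the Assumptions}

\begin{lemma}\label{sep}
Under Assumption \ref{basic}, there is $c_0>0$ with $\|w_x-w_y\|_1\ge c_0|x-y|$ for all $x,y$.
\end{lemma}

\begin{proof}
Let $h=y-x>0$. By reflection, assume $x+y\le1$. Choose $0<t_1<t_2<1/2$ with $f(t_1)>f(t_2)$. If $h\le\min\{t_1,1-2t_2\}$, then $1-y\ge t_2$ and
\[
\|w_x-w_y\|_1\ge\int_0^{1-y}\big(f(t)-f(t+h)\big)dt=\int_0^hf-\int_{1-y}^{1-x}f\ge h\big(f(t_1)-f(t_2)\big).
\]
For larger $h$, by \eqref{lip} and compactness it suffices to rule out $w_x=w_y$ almost everywhere. On $(x,y)$ the function $w_x$ is non-increasing and $w_y$ is non-decreasing, so equality there forces $f$ to be constant on $(0,h)$. Equality on $(y,1)$ gives $f(t)=f(t+h)$ for almost every $t\in(0,1-y)$. Then $f$ is constant on $(0,1-x)\supset(0,1/2)$, a contradiction.
\end{proof}

\begin{lemma}\label{suff}
Let Assumption \ref{basic} hold, and put $F(t)=g(0+)-g(t)$. If $tF(t)^2=O(\Phi(t))$ as $t\to0$, then Assumption \ref{regular}\textup{(b)} holds. This is the case if $f$ has a jump in $(0,1/2)$, or if $f(0+)-f(t)=O(t)$, or if $f(0+)-f(t)\asymp t^\beta$ for some $\beta>0$.
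\end{lemma}

\begin{proof}
Let $k$ be a positive integer and put $D(t)=g(t)-g(t+h)\ge0$. Writing $g(t)-g(t+kh)=\sum_{j=0}^{k-1}D(t+jh)$ and dropping the cross terms in the square gives $\Phi(kh)\ge k\,\Phi_{kh,1/2}(h)$. On $(0,kh]$, the function $D$ is at most $F(2kh)$ and has integral at most $hF(2kh)$. So, when $kh$ is small,
\[
k\,\Phi(h)\le\Phi(kh)+khF(2kh)^2\le C\,\Phi(2kh),
\]
with $C$ independent of $k$. Take $k\ge2C$ and $\kappa=2k$.

If $f$ has a jump, then $\Phi(t)\ge ct$ and $F$ is bounded. If $f(0+)-f(t)=O(t)$, then $F(t)^2=O(t)$ by \eqref{angle}, while $\Phi(t)\ge ct^2$ by \eqref{fisher}. In the last case, $F(t)\asymp t^\beta$ if $f(0+)<1$, and $F(t)\asymp t^{\beta/2}$ if $f(0+)=1$. For a small fixed $\epsilon>0$ we then have $\Phi(t)\ge\epsilon t\,(F(t)-F(\epsilon t))^2\ge c\,tF(t)^2$.
\end{proof}

\end{document}
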